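\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ho}{\mathcal{C}}
\newcommand{\ma}{\mathbf{a}}

\begin{document}
\title{A degenerate chemotaxis system with flux limitation:\\
A short proof of the absence of gradient blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider positive radial solutions of the no-flux problem for
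\[
 \left\{\begin{array}{l}
 \displaystyle u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
 -\chi\,\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),\\[3mm]
 0=\Delta v-\mu+u
 \end{array}\right.
\]
in a ball of $\R^n$. Bellomo and Winkler showed that a classical solution exists up to a
maximal time $\tm$, and that
\[
 \mbox{if}\quad \tm<\infty\quad\mbox{then}\quad
 \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty. \qquad\qquad(\star)
\]
Their proof rests on five consecutive a priori estimates for $u$, $u_r$ and $u_t/u$.
We prove the same theorem from a single one, obtained by evaluating the equation for $u_r/u$
at an extremum. The underlying local theory is derived in full from textbook results on linear
parabolic equations.

We also recover their theorem on global boundedness. Here a maximum principle for the means
of $u$ over annuli replaces the Moser iteration and yields an explicit bound.
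\end{abstract}

\section{Introduction}

\topic{Chemotaxis with saturated fluxes.}
In the model of Keller and Segel \cite{KS}, cells of density $u$ diffuse and move up the
gradient of a signal $v$, and neither motion has a maximal speed. Variants in which both
velocities saturate were derived in \cite{BBNS}; their diffusion operator is that of the
relativistic heat equation \cite{Brenier}. With the signal equation simplified as in \cite{JL},
one is led to
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 \displaystyle u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
 -\chi\,\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),\quad & x\in\Omega,\ t>0,\\[4mm]
 0=\Delta v-\mu+u, & x\in\Omega,\ t>0,\\[2mm]
 \displaystyle\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}
 -\chi\,\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big)\cdot\nu=0, & x\in\pO,\ t>0,\\[4mm]
 u(x,0)=u_0(x), & x\in\Omega.
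 \end{array}\right.
\end{equation}
Throughout, $\Omega=B_R(0)\subset\R^n$ with $n\ge1$ and $R>0$, the number $\chi$ is positive,
$\mu:=\frac1{|\Omega|}\io u_0$, and
\begin{equation}\label{init}
 u_0\in C^3(\bO)\ \mbox{ is radial},\qquad u_0>0\ \mbox{ in }\bO,\qquad
 \partial_\nu u_0=0\ \mbox{ on }\pO.
\end{equation}

\topic{Blow-up of the density vs.~blow-up of its gradient.}
The first equation in (\ref{0}) degenerates where $|\nabla u|/u$ is large. A classical solution
might therefore cease to exist by becoming infinitely steep while staying bounded.
Bellomo and Winkler \cite{BW1} proved that this does not happen, and they used this fact in
\cite{BW2} when constructing solutions whose density becomes unbounded in finite time.

The argument in \cite[Sections 3--5]{BW1} has five stages. It bounds $u$ from below, and then
$u_r$ from below. It next controls $|u_r|$ by the positive part of $z=u_t/u$, first near the origin
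through weighted $L^m$ estimates with $m\to\infty$, and then in the remaining annulus by comparison.
Finally it bounds $z$ from above by means of a parabolic inequality with a memory term.
The only other proof known to us is that of Mizukami, Ono and Yokota \cite{MOY}, who adapt this
scheme to fluxes with more general powers of $u$. We do not treat those generalizations.

\topic{Main results.}
Our purpose is a short proof of the following result, which is \cite[Theorem 1.1]{BW1}.
Since (\ref{0}) determines $v$ only up to an additive function of $t$, uniqueness of $v$ has to be
understood modulo such functions, here as in \cite{BW1}. We select a positive representative by
requiring
\begin{equation}\label{norm}
 \min_{x\in\bO}v(x,t)=1\qquad\mbox{for all }t.
\end{equation}

\begin{theo}\label{theo1}
Assume (\ref{init}). Then there are $\tm\in(0,\infty]$ and a unique pair of positive radial
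functions $u\in C^{2,1}(\bO\times[0,\tm))$ and $v\in C^{2,0}(\bO\times[0,\tm))$ which satisfy
(\ref{norm}), solve (\ref{0}) classically in $\Omega\times(0,\tm)$, and have the property that
\begin{equation}\label{crit}
 \mbox{if}\quad\tm<\infty\quad\mbox{then}\quad
 \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty.
\end{equation}
\end{theo}

We also reprove the second main result of that paper, \cite[Theorem 1.2]{BW1}, and add an
explicit bound to it.

\begin{theo}\label{theo2}
Assume (\ref{init}) and write $m:=\io u_0$. Let $m_c:=\frac1{\sqrt{\chi^2-1}}$ if $\chi>1$ and
$m_c:=\infty$ if $\chi\le1$, and suppose that either
\[
 n\ge2\ \mbox{ and }\ \chi<1,\qquad\mbox{or}\qquad n=1\ \mbox{ and }\ m<m_c.
\]
Then $\tm=\infty$, and $u$ and $v$ are bounded in $\Omega\times(0,\infty)$. Moreover, with
$\theta:=\chi$ if $n\ge2$ and $\theta:=\frac{\chi m}{\sqrt{1+m^2}}$ if $n=1$, we have $\theta<1$ and
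\begin{equation}\label{expl}
 \|u(\cdot,t)\|_{L^\infty(\Omega)}\le
 \exp\Big(\frac{\theta R}{\sqrt{1-\theta^2}}\Big)\,\|u_0\|_{L^\infty(\Omega)}
 \qquad\mbox{for all }t\in(0,\tm).
\end{equation}
\end{theo}

\topic{Main ideas. Estimating $u_r/u$ instead of $u_r$.}
The radial diffusion operator contains the term $\frac{n-1}{r}\cdot\frac{uu_r}{\sqrt{u^2+u_r^2}}$.
Because it depends on $u$ as well as on $u_r$, its derivative contributes the source
\[
 \frac{n-1}{r}\cdot\frac{u_r^4}{(u^2+u_r^2)^{3/2}}
\]
to the equation for $u_r$. This source is nonnegative and has a singular coefficient, and it is the
obstacle to a direct upper estimate for $u_r$. In the equation for $w:=\ln u$, the corresponding term
is $\frac{n-1}{r}\cdot\frac{w_r}{\sqrt{1+w_r^2}}$, which does not involve $w$ itself. At a positive
maximum or negative minimum of $w_r$, its derivative therefore pushes $w_r$ toward zero. The
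chemotactic terms are at most linear in $w_r$ while $u$ is bounded. This bounds $w_r$ from both sides
at once (Lemma \ref{grad}), and this one lemma takes the place of all five stages above. In
particular, a bound for $w_r$ and conservation of mass already keep $u$ away from zero.

For Theorem \ref{theo2} we maximize the mean of $u$ over the annulus $\{a<|x|<b\}$, multiplied by
$e^{\lambda(b-a)}$. At the edges of an optimal annulus, $u$ falls off so steeply that diffusion
outweighs taxis, and so no mass can enter (Lemma \ref{annuli}).

Several ingredients are borrowed. The substitution $w=\ln u$ is known for the scalar relativistic heat
equation, where Miller and Stern \cite{MS} use it to prove comparison principles. For regularity
results on that equation, including gradient bounds of Bernstein type, see \cite{ACM,CCM}.
The bounds on $v_r/r$ and $v_{rr}$, and the use of the sign of the $r^{-2}$ term against a spatially
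constant barrier, are as in \cite[Lemmas 2.5 and 4.1]{BW1}. The role of $\theta$ was identified in
\cite[Section 6]{BW1}. Lemma \ref{annuli} is a variant of Kruzhkov's two-point method
\cite{Kruzhkov,AC}, applied to the accumulated mass. What we add is the observation that in the
logarithmic variable the gradient estimate closes for the coupled system, and the choice of the
two-point function.

\section{Preliminaries}

\subsection{A maximum principle and three facts on linear equations}

Uniqueness, the gradient bound and the $L^\infty$ bound will all come from the following
well-known form of the maximum principle (cf.~\cite[Section 3]{Hamilton}).

\begin{lem}\label{max}
Let $K\subset\R^N$ be compact, $T\in(0,\infty]$ and $c_1,c_2\ge0$, and let $y\in C^0(K\times[0,T))$ be
nonnegative. Suppose that whenever $t\in(0,T)$ and $y(\cdot,t)$ attains a positive maximum over $K$
at $\xi$, the derivative $y_t(\xi,t)$ exists and $y_t(\xi,t)\le c_1y(\xi,t)+c_2$. Then
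\[
 \max_K y(\cdot,t)\le\Big(\max_K y(\cdot,0)+c_2t\Big)e^{c_1t}\qquad\mbox{for all }t\in(0,T).
\]
\end{lem}
\proof
For $\eps>0$ let $Y(t):=\big(\max_Ky(\cdot,0)+\eps+(c_2+\eps)t\big)e^{c_1t}$, so that $Y'>c_1Y+c_2$.
If $y<Y$ fails somewhere, there is a first time $t>0$ at which $y(\xi,t)=Y(t)$ for some $\xi\in K$.
Then $\xi$ maximizes $y(\cdot,t)$, and $y_t(\xi,t)\ge Y'(t)>c_1y(\xi,t)+c_2$, a contradiction.
Now let $\eps\searrow0$.
\qed

For $T\in(0,\infty)$ and $\alpha\in(0,1)$ we write $Q_T:=\bO\times[0,T]$,
$\Ho^\alpha_T:=C^{\alpha,\alpha/2}(Q_T)$ and $\Ho^{2+\alpha}_T:=C^{2+\alpha,1+\alpha/2}(Q_T)$.
The only results on parabolic equations that we quote are the following. In each of them,
$\ma=\ma(x,t)$ is a bounded measurable symmetric matrix with $\ma\ge\kappa I$ for some $\kappa>0$.
\begin{itemize}
\item[(L1)] (Schauder theory, \cite[Theorem IV.5.3]{LSU}, with uniqueness from the maximum principle.)
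If $\ma,f\in\Ho^\alpha_T$, and $y_0\in C^{2+\alpha}(\bO)$ satisfies $\partial_\nu y_0=0$ on $\pO$, then
\[
 y_t=\ma:D^2y+f,\qquad\partial_\nu y|_{\pO}=0,\qquad y(\cdot,0)=y_0
\]
has exactly one solution in $C^{2,1}(Q_T)$. It lies in $\Ho^{2+\alpha}_T$, and its norm there is
bounded in terms of $\Omega,T,\alpha,\kappa$ and bounds for the above norms of $\ma$, $f$ and $y_0$.
\item[(L2)] (Interior regularity, \cite[Chapter 3, Theorem 10]{Friedman}.)
If in addition $\nabla\ma,\nabla f\in\Ho^\alpha_T$, then $D^3y$ and $\partial_t\nabla y=\nabla y_t$
exist and are continuous in $\Omega\times(0,T)$.
\item[(L3)] (De Giorgi--Nash estimate, \cite[Theorem III.10.1]{LSU}.)
Let $y\in C^{1,0}(\bO\times[0,T))$ be a bounded weak solution of
$y_t=\nabla\cdot(\ma\nabla y+\mathbf f)$, where $\mathbf f$ is bounded and measurable, and let $y=0$
on $\pO\times[0,T)$. Then $y$ extends to an element of $\Ho^\beta_T$ for some $\beta\in(0,1)$.
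\end{itemize}

\subsection{Radial solutions and the equation for $\ln u$}

Radial functions will also be regarded as functions of $r=|x|$. We put
\[
 A(\xi):=\frac{\xi}{\sqrt{1+|\xi|^2}}\quad(\xi\in\R^n)\qquad\mbox{and}\qquad
 \phi(s):=\frac{s}{\sqrt{1+s^2}}\quad(s\in\R).
\]
Then $\phi'(s)=(1+s^2)^{-3/2}$, and the symmetric matrix $DA(\xi)$ satisfies
$\phi'(|\xi|)I\le DA(\xi)\le I$.

Given a positive radial function $u$ of class $C^{2,1}$, let
\begin{equation}\label{h}
 w:=\ln u,\qquad p:=w_r,\qquad
 h(x,t):=\int_0^1s^{n-1}\big(\mu-e^{w(sx,t)}\big)\,ds,\qquad q:=rh.
\end{equation}
For radial $v$, the second equation in (\ref{0}) reads $(r^{n-1}v_r)_r=r^{n-1}(\mu-u)$. It is thus
equivalent to $v_r=q$, that is, to $\nabla v=xh$. Together with (\ref{norm}) this defines exactly one
radial $v$, which is of class $C^{2,0}$. We have
\begin{equation}\label{q}
 q=r^{1-n}\int_0^r\rho^{n-1}(\mu-u)\,d\rho\qquad\mbox{and}\qquad q_r=\mu-u-(n-1)h.
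\end{equation}
Since $\phi(q)/r=h(1+q^2)\phi'(q)$, it follows that
\begin{equation}\label{g}
 g:=\nabla\cdot A(\nabla v)=\phi'(q)q_r+\frac{n-1}r\phi(q)=\phi'(q)\big(\mu-u+(n-1)hq^2\big).
\end{equation}
The first equation in (\ref{0}) is $u_t=\nabla\cdot\big(uA(\nabla w)-\chi uA(\nabla v)\big)$, or
\begin{equation}\label{J}
 r^{n-1}u_t=J_r,\qquad\mbox{where}\quad J:=r^{n-1}u\,\big(\phi(p)-\chi\phi(q)\big).
\end{equation}
Dividing it by $u$, we obtain the differential equation in the problem
\begin{equation}\label{P}
 w_t=\nabla\cdot A(\nabla w)+F[w],\qquad\partial_\nu w|_{\pO}=0,\qquad w(\cdot,0)=w_0,
\end{equation}
where
\[
 F[w]:=\nabla w\cdot\big(A(\nabla w)-\chi A(xh)\big)
 -\chi\,\frac{\mu-e^w+(n-1)|x|^2h^3}{(1+|x|^2h^2)^{3/2}}.
\]
Note that $F[w]$ is a smooth function of $(x,w,\nabla w,h)$, and that by (\ref{h}), $h$ inherits
bounds, H\"older bounds and differentiability from $w$.

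By a \emph{solution of (\ref{P}) on $[0,T)$} we mean a radial classical solution
$w\in C^{2,1}(\bO\times[0,T))$. For such a function the whole gradient $\nabla w$ vanishes on $\pO$
and at $x=0$. It remains to compare the boundary conditions in (\ref{0}) and (\ref{P}).

\begin{lem}\label{equiv}
Assume (\ref{init}), let $u\in C^{2,1}(\bO\times[0,T))$ be positive and radial, and let $w$ and $v$
be as above. Then $(u,v)$ solves (\ref{0}) if and only if $w$ solves (\ref{P}) with $w_0=\ln u_0$.
In this case,
\begin{equation}\label{mass}
 J(0,t)=J(R,t)=0\qquad\mbox{and}\qquad\io u(\cdot,t)=\io u_0\qquad\mbox{for all }t\in[0,T).
\end{equation}
\end{lem}
\proof
We may assume that (\ref{J}) and the initial condition hold. As $p=q=0$ at $r=0$, we have $J(0,t)=0$.
By (\ref{q}), (\ref{J}) and the definition of $\mu$, the function $\eta(t):=q(R,t)$ satisfies
\[
 \eta(0)=0\qquad\mbox{and}\qquad
 \eta'(t)=-R^{1-n}J(R,t)=u(R,t)\big(\chi\phi(\eta(t))-\phi(p(R,t))\big).
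\]
If $J(R,\cdot)\equiv0$, then $\eta\equiv0$ and hence $p(R,\cdot)\equiv0$. If $p(R,\cdot)\equiv0$, then
$|\eta'|\le\chi u(R,\cdot)|\eta|$, so $\eta\equiv0$ by Gronwall's lemma and hence
$J(R,\cdot)\equiv0$. Integrating (\ref{J}) gives conservation of mass.
\qed

\subsection{Local existence and a preliminary extensibility criterion}

Problem (\ref{P}) can be solved for a short time by the usual fixed point argument. We keep $\mu$
fixed and allow general initial data, in order to be able to restart a solution.

\begin{lem}\label{loc}
Let $\alpha\in(0,1)$, and let $w_0\in C^{2+\alpha}(\bO)$ be radial with $\partial_\nu w_0=0$ on $\pO$.
Then (\ref{P}) has a solution on $[0,T)$ for some $T>0$, and any two solutions agree as long as both
exist.
\end{lem}
\proof
For $T\in(0,1)$ let $X$ be the Banach space of radial functions $\psi$ on $Q_T$ with finite norm
$\|\psi\|_{\Ho^\alpha_T}+\|\nabla\psi\|_{\Ho^\alpha_T}$, and let $S\subset X$ be the closed unit ball
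about $w_0$. Extend $\psi\in S$ to $Q_1$ by $\psi(\cdot,t):=\psi(\cdot,T)$ for $t>T$. Then
$\ma:=DA(\nabla\psi)$ and $f:=F[\psi]$ meet the requirements of (L1) on $Q_1$, with constants
independent of $\psi$ and $T$. Let $\Phi\psi$ be the corresponding solution with initial value $w_0$.
It is radial, because the linear problem is uniquely solvable and invariant under $O(n)$, and it is
bounded in $\Ho^{2+\alpha}_1$ independently of $\psi$ and $T$.

Hence $y:=(\Phi\psi-w_0,\nabla\Phi\psi-\nabla w_0)$ is Lipschitz continuous with respect to
$\delta:=|x-x'|+|t-t'|^{1/2}$, with a constant $c_1$ independent of $\psi$ and $T$.
Since $y(\cdot,0)=0$, on $Q_T$ we have
\[
 |y|\le c_1\sqrt T\qquad\mbox{and}\qquad
 |y(x,t)-y(x',t')|\le(c_1\delta)^\alpha\,(2c_1\sqrt T)^{1-\alpha}.
\]
Thus $\Phi(S)\subset S$ if $T$ is small. By the Arzel\`a--Ascoli theorem, $\Phi(S)$ is relatively
compact in $X$ and in $C^{2,1}(Q_T)$. If $\psi_j\to\psi$ in $S$, then every limit point of
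$(\Phi\psi_j)$ solves the linear problem belonging to $\psi$ and so equals $\Phi\psi$. Therefore $\Phi$
is continuous, and Schauder's theorem provides a fixed point, which solves (\ref{P}).

Now let $w,\tilde w\in C^{2,1}(Q_T)$ be two solutions, with any finite $T$, and let
$d:=w-\tilde w$. Suppose that $|d(\cdot,t)|$ attains a positive maximum at $x\in\bO$, where by
symmetry we may assume $d(x,t)>0$. Then $\nabla d=0$ and $D^2d\le0$ at $(x,t)$. This is also true if
$x\in\pO$, because $\nabla d$ vanishes there. At $(x,t)$ we therefore have
\[
 d_t=DA(\nabla w):D^2d+F[w]-F[\tilde w]\le c_2\big(|d|+|h-\tilde h|\big)
 \le c_3\|d(\cdot,t)\|_{L^\infty(\Omega)}=c_3d,
\]
with $c_2$ and $c_3$ independent of $(x,t)$. Lemma \ref{max}, applied to $|d|$, gives $d\equiv0$.
\qed

Linear theory also shows that a solution persists as long as $w_r$ is bounded.

\begin{lem}\label{ext}
Assume (\ref{init}) and let $w_0:=\ln u_0$. Then there is a largest $\tm\in(0,\infty]$ such that
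(\ref{P}) has a solution $w$ on $[0,\tm)$. This solution is unique, $p=w_r$ belongs to
$C^{2,1}((0,R)\times(0,\tm))$, and
\begin{equation}\label{crit0}
 \mbox{if}\quad\tm<\infty\quad\mbox{then}\quad p\mbox{ is unbounded in }(0,R)\times(0,\tm).
\end{equation}
\end{lem}
\proof
The existence of $\tm$ and the uniqueness of $w$ follow from Lemma \ref{loc}. Let $T\le\tm$ be finite
and such that $p$ is bounded in $(0,R)\times(0,T)$. For $s,t\in[0,T)$, the function
$w(\cdot,t)-w(\cdot,s)$ has a zero by (\ref{mass}), whence
\begin{equation}\label{osc}
 \|w(\cdot,t)-w(\cdot,s)\|_{L^\infty(\Omega)}\le
 R\,\|\nabla w(\cdot,t)-\nabla w(\cdot,s)\|_{L^\infty(\Omega)}.
\end{equation}
Taking $s=0$, we see that $w$, and hence $F[w]$, is bounded in $\Omega\times(0,T)$. Also,
$\ma:=DA(\nabla w)$ is uniformly positive definite there. Each derivative $y:=w_{x_i}$ vanishes on
$\pO$ and is a weak solution of
\[
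 y_t=\nabla\cdot\big(\ma\nabla y+F[w]\,e_i\big).
\]
By (L3), $\nabla w\in\Ho^\beta_T$ for some $\beta\in(0,1)$, and by (\ref{osc}) also $w\in\Ho^\beta_T$.
Thus $\ma,F[w]\in\Ho^\beta_T$, and (L1) shows that $w$ extends to an element of $\Ho^{2+\beta}_T$.
Then $\nabla\ma,\nabla F[w]\in\Ho^\beta_T$, so that (L2) applies.

Every $T<\tm$ is admissible here, which gives the stated regularity of $p$. If (\ref{crit0}) failed,
we could take $T=\tm$ and apply Lemma \ref{loc} to the initial value $w(\cdot,\tm)\in C^{2+\beta}(\bO)$.
The two solutions join to a function of class $C^{2,1}$, since by (\ref{P}) their time derivatives
agree at $t=\tm$. This contradicts the maximality of $\tm$.
\qed

From now on we assume (\ref{init}), take $w$ and $\tm$ from Lemma \ref{ext}, and let $u:=e^w$.

\section{A bound for $|u_r|/u$. Proof of Theorem \ref{theo1}}

We come to the estimate which excludes gradient blow-up.

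\begin{lem}\label{grad}
Suppose that $u\le M$ in $\Omega\times(0,\tm)$. Then there is $C=C(n,R,\chi,M)>0$ such that
$p=u_r/u$ satisfies
\[
 \|p(\cdot,t)\|_{L^\infty((0,R))}\le\Big(\|p(\cdot,0)\|_{L^\infty((0,R))}+Ct\Big)\,e^{3\chi Mt}
 \qquad\mbox{for all }t\in(0,\tm).
\]
\end{lem}
\proof
Both $u$ and its mean $\mu$ lie in $(0,M]$. By (\ref{h}) and (\ref{q}), therefore,
\begin{equation}\label{bounds}
 |\mu-u|\le M,\qquad|h|\le\frac Mn,\qquad|q|\le\frac{MR}n,\qquad|q_r|\le2M.
\end{equation}
We differentiate (\ref{g}), using $u_r=up$ and $(hq^2)_r=(q^3/r)_r=hq\,(3q_r-h)$. This gives
$g_r=-\phi'(q)\,up+G$ with
\[
 G:=\phi''(q)\,q_r\big(\mu-u+(n-1)hq^2\big)+(n-1)\,\phi'(q)\,hq\,(3q_r-h),
\]
and (\ref{bounds}) shows that $\chi|G|\le C$ for some $C=C(n,R,\chi,M)$.

In radial form, the equation in (\ref{P}) is
\[
 w_t=\phi'(p)p_r+\frac{n-1}r\phi(p)+p\,\phi(p)-\chi p\,\phi(q)-\chi g.
\]
Differentiating it, we find that in $(0,R)\times(0,\tm)$,
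\begin{equation}\label{p}
 p_t=\phi'(p)p_{rr}+Bp_r-\frac{n-1}{r^2}\phi(p)+\chi\phi'(q)(u-q_r)\,p-\chi G,
\end{equation}
where $B:=\phi''(p)p_r+\frac{n-1}r\phi'(p)+\phi(p)+p\phi'(p)-\chi\phi(q)$.

Let $|p(\cdot,t)|$ attain a positive maximum over $[0,R]$ at $r$. Since $p(0,t)=p(R,t)=0$, we have
$0<r<R$, so that $p_r=0$ and $p\,p_{rr}\le0$ at $(r,t)$. Moreover, $\phi(p)$ has the sign of $p$, and
$0<\phi'\le1$. Multiplying (\ref{p}) by the sign of $p$, we thus obtain
\[
 |p|_t\le\chi|u-q_r|\,|p|+\chi|G|\le3\chi M|p|+C\qquad\mbox{at }(r,t).
\]
The claim follows from Lemma \ref{max}.
\qed

The first main result is now immediate.\medskip

\proofof{theo1}
By Lemma \ref{equiv}, the solutions of (\ref{0}) and (\ref{norm}) in the stated class correspond
one-to-one to the solutions of (\ref{P}) with $w_0=\ln u_0$. Lemma \ref{ext} therefore provides a
solution $(u,v)$ on $[0,\tm)$ of which every other one is a restriction. A proper restriction is
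bounded and so violates (\ref{crit}). For $(u,v)$ itself (\ref{crit}) holds: if $\tm$ were finite and
$u$ bounded, then $p$ would be bounded by Lemma \ref{grad}, contrary to (\ref{crit0}).
\qed

\section{Boundedness for slow drift. Proof of Theorem \ref{theo2}}

In (\ref{J}), the diffusive speed $|\phi(p)|$ approaches $1$ where $\ln u$ is steep. The next lemma
shows that a drift which is uniformly slower than this cannot concentrate mass indefinitely.

\begin{lem}\label{annuli}
If $\theta\in(0,1)$ is such that $\chi|\phi(q)|\le\theta$ in $(0,R)\times(0,\tm)$, then (\ref{expl})
holds.
\end{lem}
\proof
Let $\lambda:=\theta/\sqrt{1-\theta^2}$, so that $\phi(\lambda)=\theta$, and let
$K:=\{(a,b)\,|\,0\le a\le b\le R\}$. Writing $E:=e^{\lambda(b-a)}$ and $\sigma:=(b^n-a^n)/n$, we define
\begin{equation}\label{y}
 y(a,b,t):=\frac E\sigma\int_a^br^{n-1}u(r,t)\,dr\quad\mbox{if }a<b,
 \qquad\mbox{and}\qquad y(a,a,t):=u(a,t).
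\end{equation}
As $y/E$ is a weighted mean of $u(\cdot,t)$ over $[a,b]$, the function $y$ is continuous on
$K\times[0,\tm)$. Fix $t\in(0,\tm)$, and let $(a,b)$ maximize $y(\cdot,\cdot,t)$ over $K$.

We first note that $a<b$. Otherwise $a$ would maximize $u(\cdot,t)$, and so $u_r(a,t)=0$, also when
$a\in\{0,R\}$. On an interval in $[0,R]$ of small length $\eps$ with endpoint $a$, the value of $y$
would then be $e^{\lambda\eps}(u(a,t)+o(\eps))>u(a,t)$, contradicting maximality.

We next show that
\begin{equation}\label{signs}
 J(b,t)\le0\le J(a,t).
\end{equation}
If $b=R$, then $J(b,t)=0$ by (\ref{mass}). If $b<R$, we use the function
$\ell:=\sigma b^{1-n}=(b-a^nb^{1-n})/n$, which is positive and increasing in $b$. Differentiating
$\sigma y$ with respect to $b$, we obtain from (\ref{y}) the identity
\[
 E\,u(b,t)=(1-\lambda\ell)\,y+\ell\,y_b.
\]
We differentiate once more and evaluate at the maximum point, where $y_b=0$ and $y_{bb}\le0$:
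\[
 E\,(u_r+\lambda u)(b,t)=-\lambda\ell_b\,y+\ell\,y_{bb}\le0.
\]
Hence $p\le-\lambda$ and $\phi(p)\le-\theta\le\chi\phi(q)$ at $(b,t)$, which means that $J(b,t)\le0$.

Likewise, $J(a,t)=0$ if $a=0$. If $a>0$, then $k:=\sigma a^{1-n}=(b^na^{1-n}-a)/n$ is positive and
decreasing in $a$, and we have the identity $E\,u(a,t)=(1-\lambda k)\,y-k\,y_a$. At the maximum point
its derivative with respect to $a$ reads
\[
 E\,(u_r-\lambda u)(a,t)=-\lambda k_a\,y-k\,y_{aa}\ge0.
\]
Thus $\phi(p)\ge\theta\ge\chi\phi(q)$ at $(a,t)$, and (\ref{signs}) is proved.

By (\ref{J}) and (\ref{signs}), $y_t(a,b,t)=\frac E\sigma\big(J(b,t)-J(a,t)\big)\le0$.
Lemma \ref{max} with $c_1=c_2=0$ now yields
\[
 u(r,t)=y(r,r,t)\le\max_Ky(\cdot,\cdot,0)\le e^{\lambda R}\|u_0\|_{L^\infty(\Omega)}
\]
for all $r\in[0,R]$ and $t\in(0,\tm)$.
\qed

It remains to check the hypothesis of this lemma in the two cases under consideration.\medskip

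\proofof{theo2}
If $n\ge2$, then $\chi|\phi(q)|\le\chi=\theta<1$. If $n=1$, then $q=\mu r-\int_0^ru\,d\rho$ by
(\ref{q}), and by (\ref{mass}) both terms of this difference lie in $[0,\frac m2]$. In particular
$\chi|\phi(q)|\le\chi\phi(m)=\theta$, and $\theta<1$ because $(\chi^2-1)m^2<1$.
In either case Lemma \ref{annuli} gives (\ref{expl}), and so $\tm=\infty$ by Theorem \ref{theo1}.
Finally, if $M$ denotes the right-hand side of (\ref{expl}), then (\ref{norm}) and (\ref{bounds})
imply that $1\le v\le1+MR^2/n$.
\qed

\noindent{\bf Remark.}\quad
For $n=1$ we found $|q|\le\frac m2$, so the same proof gives global boundedness whenever
$\int_0^Ru_0\,dr=\frac m2<m_c$. Consequently the threshold $m_c$ in the one-dimensional blow-up
statement of \cite{BW2} cannot refer to the mass on all of $(-R,R)$; presumably it should be read as
referring to the mass on $(0,R)$. Nothing above depends on \cite{BW2}.

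\end{document}
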